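\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\J}{{\cal J}}
\newcommand{\D}{{\cal D}}
\newcommand{\I}{{\cal I}}
\newcommand{\E}{{\cal E}}

\begin{document}
\title{The Two Definitions of Genuine Quantum and Classical Correlations
Disagree on Pure States: for Three Qubits, Typically, and Maximally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Giorgi et al \cite{1} split the total correlation
$T(\varrho)=\sum_iS(\varrho_i)-S(\varrho)$ of a tripartite state into a classical part
\begin{equation}\label{J}
\J(\varrho)=\max_{i,j,k}\,[S(\varrho_j)-S(\varrho_{j|i})+S(\varrho_k)-S(\varrho_{k|ji})]
\end{equation}
and a discord $\D=T-\J$. Here $(i,j,k)$ is any ordering of the parties $a,b,c$, and each conditional entropy is minimized over local POVMs on the conditioning parties. For a pair, $\J(\varrho_{i,j})$ is the larger of $S(\varrho_j)-S(\varrho_{j|i})$ and $S(\varrho_i)-S(\varrho_{i|j})$, and $\D(\varrho_{i,j})=\I(\varrho_{i,j})-\J(\varrho_{i,j})$, where $\I$ is the mutual information. Logarithms are to base 2.

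Genuine correlations are defined twice in Ref.~\cite{1}. The first definition divides $T^{(3)}=\min_k\I(\varrho_{ij,k})$ into its bipartite classical and quantum parts $\J'$ and $\D'$. For a pure state this gives
\[
\J'=\D'=s:=\min_i S(\varrho_i).
\]
The second definition is
\begin{equation}\label{def}
\begin{aligned}
\J''&=\J(\varrho)-\max_{i\ne j}\J(\varrho_{i,j}),\\
\D''&=\D(\varrho)-\max_{i\ne j}\D(\varrho_{i,j}).
\end{aligned}
\end{equation}
The last maximum is misprinted as a minimum in Ref.~\cite{1}. Zhang, Ye and Fei \cite{2} corrected this and gave a mixed three-qubit state on which the definitions differ. Zhao et al \cite{3} found that, for some mixed states, local and joint measurements also yield different genuine correlations. For pure three-qubit states, agreement is deduced from Theorem 2 of Ref.~\cite{1}, and it is accepted in Ref.~\cite{2} and in the review \cite{4}.

We show that this theorem is false. We derive a necessary and sufficient condition for agreement on pure tripartite states of any finite dimensions, and use it to prove the following.

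(i) The definitions disagree on an open set of pure three-qubit states. A counterexample with three-tangle $\tau$ exists if and only if $0<\tau<1$.

(ii) Take a Haar-random pure state with local dimensions $d_a\ge d_b\ge d_c\to\infty$ and $d_a/d_b$ bounded. Then, in probability,
\begin{equation}\label{typ}
\begin{gathered}
\J''=s+\mu+o(1),\qquad \D''=s-\mu+o(1),\\
\mu=\frac{d_b-d_c}{2d_a\ln2}.
\end{gathered}
\end{equation}

(iii) Every pure tripartite state obeys
\begin{equation}\label{range}
0\le\D''\le\D'=s=\J'\le\J''\le2s.
\end{equation}
The two outer bounds are asymptotically attained together: there are pure states with $s\to\infty$, $\D''=O(\log s)$ and $\J''=2s-O(\log s)$. On fully separable mixed states $\D''$ is not even bounded below.

At the end we give a pure $n$-qubit counterexample for every $n\ge3$.

We begin with the criterion. For a pure state put
\[
s_i=S(\varrho_i),\qquad e_i=\E(\varrho_{j,k}),\qquad g_i=s_i+e_i,
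\]
where $\E$ is the entanglement of formation. As in Refs.~\cite{1,6}, we use the Koashi--Winter identity $S(\varrho_{j|i})=e_i$ \cite{5}, which holds in all finite dimensions. Measuring two parties in any bases leaves the third pure, so $S(\varrho_{k|ji})=0$. Moreover $T=s_a+s_b+s_c$ and $\I(\varrho_{i,j})=T-2s_k$. Thus the discord of $\varrho_{i,j}$ with the measurement on $i$ is $g_i-s_k$, and
\begin{equation}\label{DD}
\D(\varrho)=\min_lg_l,\quad
\D(\varrho_{i,j})=\min(g_i,g_j)-s_k.
\end{equation}
Let $\delta_k=\max[0,\min(g_i,g_j)-g_k]$. At most one of these three numbers is nonzero. Eq.~(\ref{DD}) gives
\begin{equation}\label{pair}
\begin{aligned}
\J(\varrho)-\J(\varrho_{i,j})&=s_k+\delta_k,\\
\D(\varrho)-\D(\varrho_{i,j})&=s_k-\delta_k,
\end{aligned}
\end{equation}
and therefore
\begin{equation}\label{main}
\J''=\min_k(s_k+\delta_k),\quad \D''=\min_k(s_k-\delta_k).
\end{equation}
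Hence \emph{the two definitions agree on a pure state if and only if}
\begin{equation}\label{crit}
\delta_k\le s_k-s\qquad\text{for }k=a,b,c.
\end{equation}
Indeed, (\ref{crit}) is equivalent to $\D''=s$. It also forces $\delta_k=0$ for a party of least entropy, so that $\J''=s$.

Since discord is nonnegative, $g_k\ge s_i$ for $i\ne k$. Then $g_i-g_k\le e_i\le s_k$, so $0\le\delta_k\le s_k$. Together with Eq.~(\ref{main}) this proves (\ref{range}).

We turn to three qubits, labeled so that $s_a\ge s_b\ge s_c$. Let $x,y,z$ be the squared concurrences of the pairs $ab,ac,bc$. Let $f(t)=h[(1+\sqrt{1-t})/2]$, with $h$ the binary entropy. By Refs.~\cite{7,8},
\begin{align*}
s_a&=f(\tau+x+y),& e_a&=f(z),\\
s_b&=f(\tau+x+z),& e_b&=f(y),\\
s_c&=f(\tau+y+z),& e_c&=f(x),
\end{align*}
where the arguments in the left column equal $4\det\varrho_i$. Differentiation gives
\begin{equation}\label{fp}
f'(t)=\frac{A(1-t)}{2\ln2},\qquad
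A(w)=\sum_{\nu\ge0}\frac{w^\nu}{2\nu+1}.
\end{equation}
So $f$ is strictly increasing and concave, and $f(t)/t\to\infty$ as $t\to0$. It follows that $x\ge y\ge z$ and $g_a\le g_b\le g_c$; the latter ordering is the Lemma of Ref.~\cite{1}. Thus $\delta_a=g_b-g_a$ and $\delta_b=\delta_c=0$, and Eq.~(\ref{main}) becomes $\J''=s$, $\D''=s-\max(0,\Gamma)$, with
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma&=\D(\varrho_{b,c})-\D(\varrho_{a,b})\\
&=f(y)-f(z)-(2s_a-s_b-s_c).
\end{aligned}
\end{equation}

Theorem 2 of Ref.~\cite{1} asserts that $\Gamma\le0$. Consider, however,
\begin{equation}\label{ex}
|\psi\rangle=\sqrt\lambda\,|000\rangle+\sqrt{1-\lambda}\,|1\phi\phi\rangle,
\end{equation}
where $|\phi\rangle=u|0\rangle+\sqrt{1-u^2}|1\rangle$. With $\kappa=4\lambda(1-\lambda)$ we have $4\det\varrho_a=\kappa(1-u^4)$ and $4\det\varrho_b=4\det\varrho_c=\kappa(1-u^2)$. The state $\varrho_{b,c}$ is separable, so
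\[
z=0,\quad x=y=\kappa u^2(1-u^2),\quad \tau=\kappa(1-u^2)^2.
\]
By concavity,
\[
\Gamma=f(y)-2[f(\tau+2y)-f(\tau+y)]\ge f(y)-2yf'(\tau).
\]
Given $\tau\in(0,1)$, take $u>0$ small and $\kappa=\tau/(1-u^2)^2\le1$. Then $y$ is small and positive, and $\Gamma>0$ because $f(y)/y$ diverges. Taking $\lambda=1/2$ and $u\to0$ instead gives counterexamples arbitrarily close to the GHZ state.

For a concrete case let $\lambda=1/2$ and $u=1/4$. Then $e_a=0$ and
\begin{align*}
s_a&=h(15/32)\approx0.99718,\\
s_b=s_c&=h(3/8)\approx0.95443,\\
e_b=e_c&=h[(16-\sqrt{241})/32]\approx0.11157.
\end{align*}
This gives $\D(\varrho_{a,b})=\D(\varrho_{a,c})\approx0.043$ and $\D(\varrho_{b,c})\approx0.069$. The pair with the least mutual information has the most discord, and
\[
\D'\approx0.954,\qquad\D''\approx0.928.
\]
Since $S$ and $\E$ are continuous \cite{9}, the disagreement persists on an open set of pure states, both for qubits and in all larger local dimensions.

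To finish (i) we must show that $\Gamma\le0$ for $\tau=1$ and for $\tau=0$. If $\tau=1$, then $x=y=z=0$ and $\Gamma=0$. Now let $\tau=0$, which covers the W class. If $y=0$, then $\Gamma=-f(x)\le0$, so assume $y>0$. From Eq.~(\ref{fp}),
\[
A(w)-3(1-w)A'(w)=\sum_{\nu\ge0}\frac{2\nu\,w^\nu}{(2\nu+1)(2\nu+3)}\ge0.
\]
Hence $t^{1/3}f'(t)$ increases, i.e., $f$ is a convex function of $t^{2/3}$. Let $\beta>0$ be the slope of this convex function at $t=y$. Its chords below that point have slope at most $\beta$, and its chords above have slope at least $\beta$. As $z\le y\le y+z\le x+z\le x+y$, we get $-\Gamma\ge\beta G$ with
\begin{align*}
G={}&2(x+y)^{2/3}-(x+z)^{2/3}-(y+z)^{2/3}\\
&-y^{2/3}+z^{2/3}.
\end{align*}
Here $\partial G/\partial x>0$ because $x+y<8(x+z)$. As $G$ is homogeneous, it suffices to check its sign for $x=y=1$ and $0\le z\le1$, where
\[
G=2^{5/3}-1-2(1+z)^{2/3}+z^{2/3}.
\]
This function increases up to $z=1/7$ and decreases afterwards. Its endpoint values are $2^{5/3}-3>0$ and $0$. So $G\ge0$, and (i) is proved.

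In higher dimensions the classical parts can differ too. To prove (ii) we use the random-subspace method of Hayden, Leung and Winter \cite{10}, which rests on four known facts.

(a) A $\Lambda$-Lipschitz function of a uniformly random unit vector in $\mathbb C^N$ deviates from its mean by more than $\epsilon$ with probability at most $2e^{-\gamma N\epsilon^2/\Lambda^2}$, where $\gamma>0$ is universal (Levy's lemma, see \cite{10}).

(b) For $3\le p\le q$, the entanglement entropy on $\mathbb C^p\otimes\mathbb C^q$ has Lipschitz constant $O(\log p)$ \cite{10}.

(c) Its mean is $\log p-p/(2q\ln2)+O(1/q)$ \cite{11}.

(d) For $0<\eta\le1$, the unit sphere of $\mathbb C^r$ has an $\eta$-net with at most $(3/\eta)^{2r}$ points.

Under the assumptions of (ii), $d_i/(d_jd_k)\to0$ for each $i$. So (a)--(c) give $s_i=\log d_i+o(1)$, where $o(1)$ is meant in probability. The support of $\varrho_{j,k}$ is a uniformly random subspace of dimension $r=d_i$ in $\mathbb C^p\otimes\mathbb C^q$, with $p=\min(d_j,d_k)$ and $q=\max(d_j,d_k)$. View it as the image of $\mathbb C^r$ under a random isometry. Fix $\epsilon>0$ and apply (a) to each point of a net of mesh $\epsilon/\Lambda$. The probability that the entanglement of some unit vector in the support differs from the mean (c) by more than $2\epsilon$ is at most
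\[
2\exp\!\big[O(r\log\log p)-\Omega(pq/\log^2p)\big].
\]
This tends to zero, because $p\to\infty$ and $r=O(q)$ for all three pairs. Every pure-state decomposition of $\varrho_{j,k}$ consists of vectors in its support, so $e_i$ equals the mean (c) up to $o(1)$. Therefore, up to $o(1)$,
\begin{align*}
g_a&=\log(d_ad_c)-d_c/(2d_b\ln2),\\
g_b&=\log(d_bd_c)-d_c/(2d_a\ln2),\\
g_c&=\log(d_bd_c)-d_b/(2d_a\ln2).
\end{align*}
The inequality $\ln t\ge1-1/t$ shows that the first expression is at least the second, and also that $\log(d_b/d_c)\ge2\mu$. The second expression exceeds the third by $\mu$. So $\delta_c=\mu+o(1)$ and $\delta_a,\delta_b=o(1)$, and Eq.~(\ref{main}) yields (\ref{typ}).

For example, in dimensions $2d\times2d\times d$ the gap is $\mu=1/(4\ln2)\approx0.36$. By Eq.~(\ref{pair}), the three differences $\D(\varrho)-\D(\varrho_{i,j})$ are then $s-\mu$, $s+1$ and $s+1$, up to $o(1)$. Their classical counterparts are $s+\mu$, $s+1$ and $s+1$. None of them is $s$. Thus \emph{no rule for choosing the subtracted pair} in Eq.~(\ref{def}) restores agreement, for either the classical or the quantum part. This includes the printed minimum and the pair of largest mutual information.

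The extremal states in (iii) exploit locking of correlations \cite{12}, whose relation to discord is discussed in Ref.~\cite{13}. For large $d$ and $L=\lceil\log^3d\rceil$, there are $L$ orthonormal bases $\{|v_{l\alpha}\rangle\}_{\alpha=1}^d$ of $\mathbb C^d$ such that every state $\sigma$ obeys
\begin{equation}\label{unc}
\frac1L\sum_{l=1}^LH_l(\sigma)\ge\log d-3,
\end{equation}
where $H_l(\sigma)$ is the Shannon entropy of $\{\langle v_{l\alpha}|\sigma|v_{l\alpha}\rangle\}_\alpha$. Uncertainty relations of this kind for random bases are due to Hayden, Leung, Shor and Winter \cite{14}. We include the short argument for these parameters.

Choose the bases independently from the Haar measure and fix a pure $\sigma$. The sum of the squared outcome probabilities has mean $2/(d+1)$, so by Jensen's inequality $H_l$ has mean greater than $\log d-1$. Applying (b) to vectors $\sum_\alpha w_\alpha|\alpha\alpha\rangle$ shows that $H_l$ is $O(\log d)$-Lipschitz in the state vector. By (a), the $H_l$ are independent sub-Gaussian variables with variance parameter $O(d^{-1}\log^2d)$. Their average therefore falls below $\log d-2$ with probability $e^{-\Omega(Ld/\log^2d)}=e^{-\Omega(d\log d)}$. By (d), a net of $e^{O(d\log\log d)}$ points determines this average on the whole sphere to within $1$. A union bound gives (\ref{unc}) for all pure $\sigma$, and concavity extends it to mixed $\sigma$.

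Now let $M=dL^2$, and let $|\Phi_1\rangle,\dots,|\Phi_L\rangle$ be orthogonal maximally entangled states of $\mathbb C^M\otimes\mathbb C^M$. With $a=a_1a_2$ and $b=b_1b_2$, define
\begin{equation}\label{lock}
|\Psi\rangle=\frac1{\sqrt{dL}}\sum_{l,\alpha}
|v_{l\alpha}\rangle_{a_1}|v_{l\alpha}\rangle_{b_1}
|\Phi_l\rangle_{a_2b_2}|l\alpha\rangle_c.
\end{equation}
The $dL$ vectors on $ab$ in this sum are orthonormal, and each has entanglement $\log M$. All three one-party marginals are maximally mixed. Hence
\[
s=s_c=\log(dL),\quad s_a=s_b=2s,\quad e_c\le\log M.
\]
Every unit vector in the support of $\varrho_{b,c}$ has the form $\sqrt{dM}\,{}_a\langle w|\Psi\rangle$ for a unit vector $|w\rangle$. Its marginal on $b$ is
\[
\frac1L\sum_l\sum_\alpha\langle v_{l\alpha}|\sigma|v_{l\alpha}\rangle\,
|v_{l\alpha}\rangle\langle v_{l\alpha}|\otimes
|\xi_{l\alpha}\rangle\langle\xi_{l\alpha}|,
\]
where $\sigma={\rm Tr}_{a_2}|w\rangle\langle w|$ and the $|\xi_{l\alpha}\rangle$ are unit vectors. For each $l$ the inner sum is a state of entropy $H_l(\sigma)$. Concavity and (\ref{unc}) give $e_a\ge\log d-3$, and likewise $e_b\ge\log d-3$. Consequently
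\[
\delta_c\ge2s+\log d-3-s-\log M=s-2\log L-3.
\]
Eq.~(\ref{main}) now yields
\[
\D''\le2\log L+3,\qquad\J''\ge2s-2\log L-3.
\]
Since $\log L=O(\log s)$, this is the sharpness claimed in (iii). The first definition counts half of $T^{(3)}=2s$ as quantum, while the second counts a vanishing fraction.

For the last claim of (iii), discard $a_2b_2$ and dephase $c$ in (\ref{lock}). What remains is the uniform mixture of the product states $|v_{l\alpha}\rangle|v_{l\alpha}\rangle|l\alpha\rangle$. Measuring $c$ first gives $\J=T=2\log d$, so the total discord vanishes. The rank of $\varrho_{a,b}$ is at most $dL$, so $\I(\varrho_{a,b})\ge\log d-\log L$. A POVM element $E$ on either of $a,b$ leaves the other in a state of entropy at least $L^{-1}\sum_lH_l(E/{\rm Tr}E)$, so $\J(\varrho_{a,b})\le3$. Therefore
\begin{equation}\label{neg}
\D''\le-\D(\varrho_{a,b})\le-\log d+O(\log\log d),
\end{equation}
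whereas $\D'\ge0$ for every state. The leading term in (\ref{neg}) is optimal for $d_a=d_b=d$. Indeed, Eq.~(\ref{DD}) applied to a purification of a pair bounds its discord by the entropy of either member. Since $\D(\varrho)\ge0$, it follows that $\D''\ge-\log d$.

Finally we consider $n$ parties. For pure states the first definition gives $\D^{(n)\prime}$ as the least entanglement entropy over all cuts \cite{1}. The ladder procedure for the second definition is not written out in Ref.~\cite{1}, so we use the direct extension of Eqs.~(\ref{J}) and (\ref{def}). That is, $\J$ is the maximum over orderings of $\sum_{k\ge2}[S(\varrho_{i_k})-S(\varrho_{i_k|i_{k-1}\cdots i_1})]$, the discord is $\D=T-\J$, and $\D^{(n)\prime\prime}$ is $\D$ minus the largest discord of an $(n-1)$-party marginal. Ref.~\cite{2} questioned agreement here because tripartite marginals are mixed, but did not compare the $n$-partite quantities themselves. Take
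\[
|\psi_n\rangle=\big(|0\rangle^{\otimes n}
+|1\rangle|\phi\rangle^{\otimes(n-1)}\big)/\sqrt2,\qquad u=1/4.
\]
Any $r$ qubits other than the first have entropy $h[(1+4^{-r})/2]$, so $\D^{(n)\prime}=h(3/8)$. Measuring the first qubit in the computational basis leaves all the others pure, so $\D(\psi_n)\le S(\varrho_1)\le1$.

Let $\omega$ be the state of the last $n-1$ qubits. Its entropy is at most $1$. Each of its two-qubit marginals is the state $\varrho_{b,c}$ of the concrete example above, for which $S(\varrho_{c|b})=S(\varrho_{b|c})=e_b\approx0.11157$. Dropping the later conditional entropies, which are nonnegative, gives $\D(\omega)\ge h(3/8)+e_b-1$. Hence
\[
\D^{(n)\prime}-\D^{(n)\prime\prime}\ge2h(3/8)+e_b-2>0.02
\]
for every $n\ge3$. If one instead subtracts the largest sum of the discords of the two sides of a cut, this gap can only grow.

In summary, the two definitions of Ref.~\cite{1} agree on a pure tripartite state exactly when (\ref{crit}) holds. This condition can fail for three qubits at every three-tangle strictly between 0 and 1. It fails with probability tending to one in dimensions such as $2d\times2d\times d$, and the discrepancy can approach the whole genuine discord $\D'$.

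\begin{thebibliography}{99}
\bibitem{1} G. L. Giorgi, B. Bellomo, F. Galve, and R. Zambrini, Phys. Rev. Lett. {\bf 107}, 190501 (2011); arXiv:1108.0434.
\bibitem{2} Z. Zhang, B. Ye, and S.-M. Fei, arXiv:1206.0221.
\bibitem{3} L. Zhao, X. Hu, R.-H. Yue, and H. Fan, arXiv:1206.1908.
\bibitem{4} K. Modi, A. Brodutch, H. Cable, T. Paterek, and V. Vedral, Rev. Mod. Phys. {\bf 84}, 1655 (2012).
\bibitem{6} F. F. Fanchini et al, Phys. Rev. A {\bf 84}, 012313 (2011).
\bibitem{5} M. Koashi and A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).
\bibitem{7} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
\bibitem{8} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A {\bf 61}, 052306 (2000).
\bibitem{9} M. A. Nielsen, Phys. Rev. A {\bf 61}, 064301 (2000).
\bibitem{10} P. Hayden, D. W. Leung, and A. Winter, Commun. Math. Phys. {\bf 265}, 95 (2006); see Lemmas III.1 and III.2 of arXiv:quant-ph/0407049.
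\bibitem{11} D. N. Page, Phys. Rev. Lett. {\bf 71}, 1291 (1993); S. K. Foong and S. Kanno, Phys. Rev. Lett. {\bf 72}, 1148 (1994).
\bibitem{12} D. P. DiVincenzo, M. Horodecki, D. W. Leung, J. A. Smolin, and B. M. Terhal, Phys. Rev. Lett. {\bf 92}, 067902 (2004); K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. Lett. {\bf 94}, 200501 (2005).
\bibitem{13} S. Boixo, L. Aolita, D. Cavalcanti, K. Modi, and A. Winter, arXiv:1105.2768.
\bibitem{14} P. Hayden, D. Leung, P. W. Shor, and A. Winter, Commun. Math. Phys. {\bf 250}, 371 (2004).
\end{thebibliography}

\end{document}
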